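\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{lmodern}

\title[Good reduction of extensions]
{Integrality and good reduction of extensions of Anderson $A$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\good}{\mathrm{good}}
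\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\begin{abstract}
We compare the integral part and the good $\ell$-adic part of the
motivic cohomology of an arbitrary Anderson $A$-motive over a local field.
An extension is shown to have good reduction with respect to $\ell$
exactly when a multiple of it by an element prime to $\ell$ is integral.
Thus, up to isogeny, the two parts coincide and do not depend on $\ell$.
We also settle Gazda's conjecture that they agree on regulated extensions:
(1) it always holds up to a finite module,
(2) it holds exactly under good reduction and small ramification,
(3) it is false in general, and we determine the $A$-motives for which
it holds over all sufficiently large local fields.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{sec:intro}
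A nonzero element of a number field is a unit at a place not dividing $\ell$
if and only if its $\ell$-power roots generate an extension unramified there.
For a mixed motive $M$ over a $p$-adic field, the two sides of this
equivalence generalize to two subspaces
$$
\Ext^1_{\OO}(\mathbf 1,M)\quad\text{and}\quad \Ext^1_{\good}(\mathbf 1,M)_\ell
$$
of the $\Q$-vector space $\Ext^1(\mathbf 1,M)$.
The first one is Beilinson's {\it integral part} \cite{Be}, which comes from
the $K$-theory of a regular model.
The second one consists of the extensions whose $\ell$-adic realization
splits on the inertia group (cf. \cite{BK, S}).
Scholl \cite{S} conjectured that it is independent of $\ell\neq p$,
and the two subspaces are expected to be equal
(these are the conjectures (C3) and (C4) in \cite[\S 1.1]{Gaz1}).

Over function fields, motives are replaced by the $A$-motives of
Anderson \cite{A86}, where $A$ is a ring such as $\F_q[t]$.
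Gardeyn \cite{Gar1,Gar2} constructed their maximal models, proved a criterion
of N\'eron-Ogg-Shafarevich type, and related the reduction of a maximal model
to the inertia invariants of Tate modules.
Gazda \cite{Gaz1} used maximal models to define the integral part for an
$A$-motive $M$ over a local field of residual characteristic $\fp\subset A$.
It is the source of the regulator of \cite{Gaz2} and is related to
Taelman's units in \cite{Gaz3}.
He proved the inclusion of $A$-modules
$$
\Ext^1_{\OO}(\mathbf 1,M)\subset \Ext^1_{\good}(\mathbf 1,M)_\ell
\qquad(\ell\neq\fp)
$$
and found that it can be strict, already for $M=\mathbf 1$.
He then introduced {\it regulated} extensions and conjectured
(\cite[Conjecture 5.8]{Gaz1}) that
\begin{equation}\label{eq:conj}
\Ext^{1,\reg}_{\OO}(\mathbf 1,M)=\Ext^{1,\reg}_{\good}(\mathbf 1,M)_\ell
\end{equation}
for all $M$ and all $\ell\neq\fp$ (the definitions are in \S\ref{sec:motives}).
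He verified this for the Carlitz twists $A(n)$ with $n\geqslant 0$ and for
the $A$-motives coming from Frobenius spaces with good reduction.
The general case and the independence of $\ell$ were left open.

In this paper we answer both questions, with no hypothesis on the weights or
on the reduction of $M$. In \S\ref{sec:comparison} we prove the formula
$$
\Ext^1_{\good}(\mathbf 1,M)_\ell=
\{x\in\Ext^1(\mathbf 1,M)\mid ax\in\Ext^1_{\OO}(\mathbf 1,M)
\text{ for some } a\in A\setminus\ell\}
$$
(Theorem \ref{thm:comparison}).
So the analogues of (C3) and (C4), which are statements with rational
coefficients, hold for all extensions, regulated or not.
We next attach to $M$ a {\it finite} $A$-module $\Phi(M)$, independent of
$\ell$, whose prime-to-$\ell$ part is the quotient of the two sides of
\eqref{eq:conj} (Theorem \ref{thm:finite}).

In \S\ref{sec:applications} we study $\Phi(M)$.
It vanishes when $M$ has good reduction and the ramification is small
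relative to the Hodge-Pink weights (Theorem \ref{thm:good}), a result which
contains the two known cases of \eqref{eq:conj}.
But it is often nonzero, so that the conjecture is false as stated: it fails
for the $(q-1)$-st tensor power of the Carlitz motive over $\F_q((\theta))$.
In fact \eqref{eq:conj} holds over all sufficiently large local fields
if and only if $M$ has potentially good reduction and its dual is effective
(Theorem \ref{thm:classification}).
Finally, over a global field, the regulated integral extensions have finite
index in the regulated extensions with everywhere good reduction
(Theorem \ref{thm:global}).

\section{Comparison of the integral part and the good part}\label{sec:comparison}
An extension of $\mathbf 1$ by $M$ amounts to an equation $f-\tau f=m$ of
Artin-Schreier type, and our method is to study the polar parts of its solutions.
Two estimates for such equations are given in \S\ref{sec:preparation},
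and the definitions are recalled in \S\ref{sec:motives}.
The comparison formula is proved in \S\ref{sec:polar} and the finiteness
theorem in \S\ref{sec:finite}.

\subsection{Preparation}\label{sec:preparation}
We fix the following notation.
\begin{itemize}
\item $\F_q$: a finite field of characteristic $p$. Unlabeled tensor products are over $\F_q$
\item $A$: the ring of functions regular outside one closed point on a smooth
projective geometrically irreducible curve over $\F_q$, with fraction field $K$
\item $A_{(\fd)}$, $A_\fd$, $K_\fd$: the localization of $A$ and the completions
of $A$ and $K$ at a maximal ideal $\fd$
\item $\fp$: a maximal ideal of $A$, of degree $d$ over $\F_q$
\item $F$: a finite extension of $K_\fp$ with ramification index $e$ and
valuation ring $\OO=k[[\pi]]$. We put $q^s=\#k$, and $\kappa:A\to\OO$ is the inclusion
\item $F^{\ur}=F\otimes_k\bar k$: the maximal unramified extension, with
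valuation ring $\OO^{\ur}=\OO\otimes_k\bar k$, inside a separable closure $F^{\sep}$
\item $G\supset I$: the absolute Galois group of $F$ and its inertia subgroup
\item $B=A\otimes\OO$: a regular noetherian domain in which $\pi$ is a prime element
\item $\fj$: the kernel of $B\to\OO$, $a\otimes x\mapsto\kappa(a)x$, an invertible ideal
\item $\tau$: the endomorphism $a\otimes x\mapsto a\otimes x^q$ of $B$ and of its fraction field
\item $y^{(1)}$: the result of raising all the coefficients of a vector, a matrix
or a power series $y$ to the $q$-th power
\item $o(y)$: the {\it polar order} of $y\in N\otimes_\OO F^{\ur}$ with respect to
a finite free $\OO$-module $N$, that is, the least $n\geqslant 0$ with
$\pi^ny\in N\otimes_\OO\OO^{\ur}$
\end{itemize}

\begin{lem}\label{lem:AS}
{\rm (1).} Let $\Theta\in\GL_N(F)$ and $n\geqslant c\geqslant 0$, and assume that
$\pi^c\Theta^{-1}$ has entries in $\OO$.
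If $y\in(F^{\ur})^N$ satisfies $o(y-\Theta y^{(1)})\leqslant n$, then $o(y)\leqslant n$.

{\rm (2).} Let $\zeta\in\pi\OO$ be nonzero and put
$R=\OO[[z]][\pi^{-1},(z-\zeta)^{-1}]\subset F[[z]]$.
Let $\Theta\in\GL_N(R)$.
If $y\in F[[z]]^N$ satisfies $y-\Theta y^{(1)}\in R^N$, then $y\in\OO[[z]][\pi^{-1}]^N$.
\end{lem}

\begin{proof}
(1). We have $q\,o(y)\leqslant c+o(\Theta y^{(1)})\leqslant c+\max\{o(y),n\}$.
If $o(y)>n$, this gives $(q-1)o(y)\leqslant c<o(y)$, which is absurd.

(2). After appending a coordinate $1$ to $y$ and enlarging $\Theta$, we may assume
$y=\Theta y^{(1)}$.
Choose $h\geqslant 0$ such that $\pi^h(z-\zeta)^h\Theta^{-1}$ has entries in $\OO[[z]]$.
Put $\|\sum y_iz^i\|_\rho=\sup_i|y_i|\rho^i$ for $0<\rho<1$. Then
$$
\|y^{(1)}\|_\rho=\|y\|_{\rho^{1/q}}^q\geqslant\|y\|_\rho^q .
$$
For $\rho<|\zeta|$ the number $C=\|\Theta^{-1}\|_\rho$ is finite, and every
truncation $y'$ of $y$ satisfies $\|y'\|_\rho^q\leqslant C\|y'\|_\rho$.
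Hence $y$ converges near $0$.

Suppose that $wy$ converges on $|z|<r$, where $r<1$ and $0\neq w\in F[z]$.
Put $w_1=(z-\zeta)^hw$. Then $w_1y^{(1)}$ converges on $|z|<r$, and so does
$w_1(z)^qy^{(1)}=(w_1(z^q)y)^{(1)}$. Thus $w_1(z^q)y$ converges on $|z|<r^{1/q}$.
By iteration, $y$ continues to a vector of meromorphic functions on the open unit
disk, defined over $F$.

For $\alpha\in\bar F$ with $|\alpha|<1$, let $n(\alpha)\geqslant 0$ be the largest
order of a pole at $\alpha$ of a coordinate of $y$.
The corresponding number for $y^{(1)}$ at $\alpha^q$ is also $n(\alpha)$.
Since $\Theta^{\pm1}$ are holomorphic away from $\zeta$, we get
$$
n(\alpha^q)=n(\alpha)\qquad\text{if }\alpha^q\neq\zeta .
$$
As $y$ has no pole near $0$, it can have poles only at the points
$\alpha_i=\zeta^{1/q^i}$ ($i\geqslant 1$), and $n(\alpha_i)$ does not depend on $i$.
By the Weierstrass preparation theorem over $F$, the number $n(\alpha_i)$ is
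divisible by the degree of the purely inseparable extension $F(\alpha_i)/F$.
This degree tends to infinity, because the valuation of $F$ is discrete and
$0<|\zeta|<1$. Therefore $n(\alpha_i)=0$, and $y$ converges on $|z|<1$.

For every $\rho<1$ we now have $|\pi\zeta|^h\|y\|_\rho^q\leqslant\|y\|_\rho<\infty$.
Letting $\rho\to1$, we see that the coefficients of $y$ are bounded.
\end{proof}

\begin{rem}
Estimates like (1) are standard in the theory of models (cf. \cite{Gar1,Gaz1}).
Statement (2) is a variant of the function field analogue of Tate's full
faithfulness theorem (Anderson \cite{A93}, Hartl-Kim \cite{HK}), and the idea of
excluding poles by the discreteness of the valuation belongs to that theory.
We gave a proof because we must allow powers of $\pi$ in $\det\Theta$.
\end{rem}

\subsection{$A$-motives and their extensions}\label{sec:motives}
We collect what we use from \cite{Gaz1}; all of it is stated in \S 1.2 of that paper.

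An {\it $A$-motive} over $S=F$ or $\OO$ is a finite projective $A\otimes S$-module $M$
with an isomorphism $\tau_M:(\tau^*M)[\fj^{-1}]\to M[\fj^{-1}]$.
It is {\it effective} if $\tau_M(\tau^*M)\subset M$.
We write $\tau m=\tau_M(\tau^*m)$, so that $\tau:M\to M[\fj^{-1}]$ is $A$-linear.
From now on $M$ is an $A$-motive over $F$.
It has {\it good reduction} if it comes from an $A$-motive over $\OO$.
A {\it model} of $M$ is a finitely generated $B$-submodule $L$ with
$L[\pi^{-1}]=M$ and $\tau L\subset L[\fj^{-1}]$.

For a nonzero ideal $\fa$ of $A$ we put $M(\fa)=M/\fa M$.
Since $\kappa$ is injective, $\fj$ and $\fa$ are coprime in $A\otimes F$.
So $M(\fa)=M[\fj^{-1}]/\fa M[\fj^{-1}]$, and in an $F$-basis of this space $\tau$
acts as $y\mapsto\Theta y^{(1)}$ with $\Theta$ invertible.
The image of a submodule $N\subset M[\fj^{-1}]$ in $M(\fa)$ is denoted by $N(\fa)$.
The Tate module at a maximal ideal $\fd$ is
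$$
T_\fd M=\varprojlim_\nu\,\bigl(M(\fd^\nu)\otimes_FF^{\sep}\bigr)^{\tau=1}.
$$
For $\ell\neq\fp$, the {\it good part} $\Ext^1_{\good}(\mathbf 1,M)_\ell$ is the kernel of
the $A$-linear realization map
$$
r_\ell:\Ext^1(\mathbf 1,M)\to H^1(I,T_\ell M).
$$

\begin{thm}[Gazda]\label{thm:Gazda}
{\rm (1).} For $m\in M[\fj^{-1}]$ let $\iota(m)$ be the class of the extension
$M\oplus(A\otimes F)$ with the matrix
$\left(\begin{smallmatrix}\tau_M&m\\0&1\end{smallmatrix}\right)$.
Then $\iota$ induces an isomorphism $M[\fj^{-1}]/(1-\tau)M\simeq\Ext^1(\mathbf 1,M)$.

{\rm (2).} The module $\Ext^{1,\reg}(\mathbf 1,M)$ of regulated extensions is
$\iota(M^+)$, where $M^+=M+\tau_M(\tau^*M)$.

{\rm (3).} There is a unique maximal model $L$ of $M$, and it is projective over $B$.

{\rm (4).} The integral part $\Ext^1_{\OO}(\mathbf 1,M):=\iota(L[\fj^{-1}])$ is contained
in $\Ext^1_{\good}(\mathbf 1,M)_\ell$ for every $\ell\neq\fp$.
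\end{thm}

The reader may take (2) as a definition.
The two sides of \eqref{eq:conj} are the intersections of
$\Ext^{1,\reg}(\mathbf 1,M)$ with the integral part and with the good part.
The letter $L$ will denote the maximal model.

The class $\iota(m)$ is in the good part when the Tate module of the extension
has an $I$-invariant vector $(f,1)$, that is, when the equation
\begin{equation}\label{eq:AS}
f-\tau f=m
\end{equation}
has a solution $f$ in $\varprojlim_\nu M(\ell^\nu)\otimes_FF^{\ur}$.

\subsection{Rationality of polar parts}\label{sec:polar}
We show in three steps that a solution of \eqref{eq:AS}, which is only a formal
series around $\ell$, becomes a rational function modulo the maximal model.

\subsubsection{Algebraic step}
Put $\Lambda=L\otimes_BB_{(\pi)}$ and $V=\Lambda[\pi^{-1}]$.
The ideal $\fj$ becomes trivial in the discrete valuation ring $B_{(\pi)}$, and $\tau$
multiplies its valuation by $q$. Hence $\tau$ acts on $V$ and preserves $\Lambda$.
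Since $L$ is projective, we have
\begin{equation}\label{eq:intersection}
M\cap\Lambda=L,\qquad M[\fj^{-1}]\cap\Lambda=L[\fj^{-1}].
\end{equation}
We consider the modules of {\it polar parts}
$$
\bar M=M/L\subset D=V/\Lambda,\qquad
\bar M_n=\pi^{-n}L/L\subset D_n=\pi^{-n}\Lambda/\Lambda .
$$
Each $\bar M_n$ is a finitely generated torsion-free $A$-module, and
$D_n=\bar M_n\otimes_AK$ because $K\otimes k$ is a field.
The operator $\tau$ on $D$ is $K$-linear and sends $D_n$ into $D_{qn}$.
Its power $\tau^s$ is also $k$-linear.

\begin{lem}\label{lem:escape}
For each $n$ there is $r$ such that the map
$$
\psi:D_n\to(D/D_n)^r,\qquad x\mapsto(\tau^{si}x)_{1\leqslant i\leqslant r}
$$
is injective. In particular $1-\tau$ is injective on $D$.
\end{lem}

\begin{proof}
As $r$ grows, the kernels form a decreasing sequence of subspaces of the
finite dimensional $K$-vector space $D_n$.
Let $x\in V$ represent an element of their intersection.
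All the $\tau^ix$ lie in $\pi^{-q^sn}\Lambda$, so together with $\Lambda$ they
generate a $\tau$-stable $B_{(\pi)}$-lattice $\Lambda'$.
The module $L'=M\cap\Lambda'$ lies between $L$ and $\pi^{-q^sn}L$, and
$$
\tau L'\subset M[\fj^{-1}]\cap\Lambda'=L'[\fj^{-1}].
$$
So $L'$ is a model, and $L'=L$ by maximality.
Since $L'$ generates $\Lambda'$ over $B_{(\pi)}$, we get $x\in\Lambda$.
The last claim holds because $\psi$ kills the fixed points of $\tau$ in $D_n$.
\end{proof}

Let $a_0$ be a generator of a positive power of $\fp$, and put
$$
A'=A[a_0^{-1}],\qquad D'=\bar M\otimes_AA',\qquad D'_n=\bar M_n\otimes_AA'.
$$
Every ideal $\fj^i+\pi^nB$ contains a power of $a_0$.
Hence the image of $M[\fj^{-1}]$ in $D$ lies in $D'$, and $D'$ is $\tau$-stable.
For large $n'$ the map $\psi$ thus restricts to an injection
\begin{equation}\label{eq:psi}
\psi:D'_n\to(D'_{n'}/D'_n)^r
\end{equation}
of finite projective $A'$-modules.
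If $\fa$ is prime to $\fp$, then $\fj+\fa B=B$, so $L[\fj^{-1}](\fa)=L(\fa)=L/\fa L$
and we have the $\tau$-equivariant identification
\begin{equation}\label{eq:reduction}
D'/\fa D'=M(\fa)/L(\fa).
\end{equation}

\subsubsection{Analytic step}
Since $\tau_M$ is an isomorphism, we can fix $c\geqslant 0$ with
$$
\pi^cL[\fj^{-1}]\subset\tau_M(\tau^*L)[\fj^{-1}].
$$

\begin{lem}\label{lem:bound}
Let $\fa$ be prime to $\fp$ and $n\geqslant c$.
If $y\in M(\fa)\otimes_FF^{\ur}$ satisfies $o(y-\tau y)\leqslant n$ with respect to
$L(\fa)$, then $o(y)\leqslant n$.
\end{lem}

\begin{proof}
In an $\OO$-basis of $L(\fa)$ we have $\tau y=\Theta y^{(1)}$, and $\pi^c$ kills
the cokernel of $\Theta$. So Lemma \ref{lem:AS}.(1) applies.
\end{proof}

The point is that this bound does not depend on $\fa$.

\subsubsection{Descent step}
For $f=(f_\nu)\in\varprojlim M(\ell^\nu)\otimes_FF^{\ur}$ with $\ell\neq\fp$, let
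$\bar f_\nu$ be the image of $f_\nu$ in $(D'/\ell^\nu D')\otimes_k\bar k$ under
\eqref{eq:reduction}.

\begin{prop}\label{prop:rational}
Let $m\in M[\fj^{-1}]$, with image $\bar m$ in $D$, and let $f$ be a solution of
\eqref{eq:AS}. Then there is $x\in\bar M\otimes_AA_{(\ell)}$ such that
$x-\tau x=\bar m$ and $\bar f_\nu=x\otimes 1$ for all $\nu$.
\end{prop}

\begin{proof}
Take $n\geqslant c$ with $m\in\pi^{-n}L[\fj^{-1}]$, and take $\psi$ as in \eqref{eq:psi}.
By Lemma \ref{lem:bound}, every $\bar f_\nu$ lies in $(D'_n/\ell^\nu D'_n)\otimes_k\bar k$.
Let $\varphi$ be the $q^s$-th power automorphism of $\bar k$, and put
$\mu_i=\sum_{0\leqslant j<si}\tau^j\bar m\in D'$.
Iterating \eqref{eq:AS}, we get
$$
(\tau^{si}\otimes\varphi^i)\bar f_\nu=\bar f_\nu-\mu_i\otimes 1 .
$$
We apply $1\otimes\varphi^{-i}$ and reduce modulo $D'_n$.
The first term on the right disappears, and we obtain
$$
(\psi\otimes 1)\bar f_\nu=-\mu\otimes 1,\qquad\mu=(\mu_i)_{1\leqslant i\leqslant r}.
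$$
For a $k$-linear form $\lambda:\bar k\to k$, the elements $(1\otimes\lambda)\bar f_\nu$
define $x_\lambda\in D'_n\otimes_{A'}A_\ell$ with $\psi(x_\lambda)=-\lambda(1)\mu$.
The map $\psi$ stays injective over $A_\ell$, so $x_\lambda=0$ whenever $\lambda(1)=0$.
This means that $\bar f_\nu=x\otimes 1$ for all $\nu$, with a single
$x\in D'_n\otimes_{A'}A_\ell$ satisfying $\psi(x)=-\mu$.

The last equation is a linear system over $K$ which has a unique solution over $K_\ell$.
So this solution is defined over $K$, and
$$
x\in D_n\cap(\bar M_n\otimes_AA_\ell)=\bar M_n\otimes_AA_{(\ell)}.
$$
The equality $x-\tau x=\bar m$ holds because it holds modulo every $\ell^\nu$.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $M$ be an $A$-motive over $F$, let $\ell\neq\fp$ and let $\xi\in\Ext^1(\mathbf 1,M)$.

{\rm (1).} We have $\xi\in\Ext^1_{\good}(\mathbf 1,M)_\ell$ if and only if
$a\xi\in\Ext^1_{\OO}(\mathbf 1,M)$ for some $a\in A\setminus\ell$.

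{\rm (2).} The image of $\xi$ in $H^1(I,T_\ell M\otimes_AK)$ is zero if and only if
$a\xi\in\Ext^1_{\OO}(\mathbf 1,M)$ for some nonzero $a\in A$.
In particular this condition is independent of $\ell$, and
$$
\Ext^1_{\OO}(\mathbf 1,M)\otimes_AK=\Ext^1_{\good}(\mathbf 1,M)_\ell\otimes_AK .
$$
\end{thm}

\begin{proof}
(1). The `if' part follows from Theorem \ref{thm:Gazda}.(4), because $a$ is a unit
of $A_\ell$. Conversely let $\xi=\iota(m)$ be in the good part, and take $x$ as in
Proposition \ref{prop:rational}. There are $a\in A\setminus\ell$ and $g\in M$ such
that $ax$ is the class of $g$. Then $am-(1-\tau)g$ lies in $\Lambda$, and hence in
$L[\fj^{-1}]$ by \eqref{eq:intersection}.

(2). The image of $\xi$ is zero exactly when some nonzero element of $A$ kills
$r_\ell(\xi)$. So the claim follows from (1).
\end{proof}

\subsection{The component module}\label{sec:finite}
We now measure the difference between the two sides of \eqref{eq:conj}.

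\begin{defn}
The {\it component module} of $M$ is the torsion $A$-module
$$
\Phi(M)=\bigl(\Ext^{1,\reg}(\mathbf 1,M)/\Ext^{1,\reg}_{\OO}(\mathbf 1,M)\bigr)_{\tors}.
$$
\end{defn}

Put $P=M^+\cap\Lambda$. It lies between $L$ and some $\fj^{-i}L$, so it is a
finitely generated $B$-module, and $P(\fa)=L(\fa)$ for $\fa$ prime to $\fp$.
For any nonzero ideal $\fa$ we put
$$
W(\fa)=\{y\in M(\fa)\mid y-\tau y\in P(\fa)\}/L(\fa).
$$

\begin{lem}\label{lem:W}
Let $\fd$ be any maximal ideal of $A$, with a uniformizer $z\in A$.
There are isomorphisms $\Phi(M)[\fd^\nu]\simeq W(\fd^\nu)$ under which multiplication
by $z$ corresponds to the reduction $W(\fd^{\nu+1})\to W(\fd^\nu)$.
These modules are finite.
\end{lem}

\begin{proof}
Put $\bar P=M^+/P\subset D$. By Theorem \ref{thm:Gazda}, \eqref{eq:intersection} and
Lemma \ref{lem:escape}, the sequence
$$
0\to\bar M\xrightarrow{1-\tau}\bar P\to
\Ext^{1,\reg}(\mathbf 1,M)/\Ext^{1,\reg}_{\OO}(\mathbf 1,M)\to 0
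$$
is exact. As $\bar M$ and $\bar P$ are torsion-free, $\Phi(M)[\fd^\infty]$ is the kernel of
$$
1-\tau:\bar M\otimes_AK_\fd/A_\fd\to\bar P\otimes_AK_\fd/A_\fd .
$$
The isomorphisms are given by $y\mapsto y\otimes z^{-\nu}$.
By Lemma \ref{lem:AS}.(1) the elements of $W(\fd^\nu)$ have bounded polar order.
So there are finitely many of them, because $k$ is finite.
\end{proof}

We shall use the following coordinates at $\fp$.
Let $z\in A$ be a uniformizer at $\fp$ and put $\zeta=\kappa(z)$.
The $\fp$-adic completion $\hat B=(A/\fp)\otimes\OO[[z]]$ of $B$ is finite free over
$\OO[[z]]$, and hence so is the completion $\hat L$ of $L$.
A basis identifies $\hat L$ with $\OO[[z]]^N$ and $\varprojlim M(\fp^\nu)$ with $F[[z]]^N$.
Since $z-\zeta\in\fj$, the operator $\tau$ takes the form
\begin{equation}\label{eq:coordinates}
\tau y=\Theta y^{(1)},\qquad\Theta\in\GL_N(R),
\end{equation}
with $R$ as in Lemma \ref{lem:AS}.(2).

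\begin{thm}\label{thm:finite}
For every $A$-motive $M$ over $F$, the module $\Phi(M)$ is finite.
For every $\ell\neq\fp$ we have
$$
\Ext^{1,\reg}_{\good}(\mathbf 1,M)_\ell\big/\Ext^{1,\reg}_{\OO}(\mathbf 1,M)
=\bigoplus_{\fd\neq\ell}\Phi(M)[\fd^\infty].
$$
In particular \eqref{eq:conj} holds for all $\ell\neq\fp$ if and only if $\Phi(M)=0$.
\end{thm}

\begin{proof}
The formula is a restatement of Theorem \ref{thm:comparison}.(1) for regulated classes.
It remains to prove the finiteness.

Let $\fd\neq\fp$. By \eqref{eq:reduction}, $W(\fd^\nu)$ is the module of fixed points of
$\tau$ on $D'/\fd^\nu D'$. By Lemma \ref{lem:bound} it lies in $D'_c/\fd^\nu D'_c$, and so
it is killed by the map \eqref{eq:psi} for $n=c$.
Hence the prime-to-$\fp$ part of $\Phi(M)$ embeds into the kernel of
$\psi\otimes_{A'}K/A'$. This kernel is the torsion submodule of the cokernel of
\eqref{eq:psi}, which is finite.

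Since $\Phi(M)[\fp]$ is finite, $\Phi(M)[\fp^\infty]$ is the sum of a finite module
and of finitely many copies of $K_\fp/A_\fp$.
So it suffices to show $\varprojlim W(\fp^\nu)=0$.
An element of this limit lifts to $y\in\varprojlim M(\fp^\nu)$, because the transition
maps of the $L(\fp^\nu)$ are surjective. We have
$$
y-\tau y\in\varprojlim P(\fp^\nu)\subset(z-\zeta)^{-i}\hat L
$$
for some $i$. By \eqref{eq:coordinates} and Lemma \ref{lem:AS}.(2), we get
$y\in\pi^{-n}\hat L$ for some $n$. The class of $y$ then lies in the kernel of
$$
1-\tau:\bar M_n\otimes_AA_\fp\to(\pi^{-qn}P/P)\otimes_AA_\fp .
$$
This map is injective by Lemma \ref{lem:escape} and the flatness of $A_\fp$.
Thus $y\in\hat L$, as required.
\end{proof}

\begin{rem}
Regulation is needed for the finiteness. If $d=1$, the image of $M[\fj^{-1}]$ in $D$
is all of $D'$. Then $1-\tau$ embeds $D'/\bar M$ into
$\Ext^1(\mathbf 1,M)/\Ext^1_{\OO}(\mathbf 1,M)$, and $D'/\bar M$ is an infinite
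$\fp$-primary module when $M\neq 0$.
So in this case the integral part has infinite index in the good part.
\end{rem}

\section{Applications}\label{sec:applications}
Theorem \ref{thm:finite} reduces the conjecture \eqref{eq:conj} to the vanishing of $\Phi(M)$.
We treat motives with good reduction in \S\ref{sec:good} and those with bad reduction
in \S\ref{sec:bad}. The two are combined in \S\ref{sec:range}, and global fields are
considered in \S\ref{sec:global}.

\subsection{Good reduction}\label{sec:good}
Let $h=h(M)$ be the least integer $h\geqslant 0$ with
$$
\fj^hM\subset\tau_M(\tau^*M).
$$
Thus $h=0$ if and only if the dual of $M$ is effective.

Suppose that $M$ comes from an $A$-motive over $\OO$.
Then $\tau$ multiplies polar orders in $V$, taken with respect to this model, by $q$.
So no larger lattice is $\tau$-stable, this model is the maximal one, and we can take $c=0$.

\begin{thm}\label{thm:good}
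Assume that $M$ has good reduction.

{\rm (1).} The module $\Phi(M)$ is $\fp$-primary.
Hence $\Ext^{1,\reg}_{\good}(\mathbf 1,M)_\ell$ is independent of $\ell\neq\fp$.

{\rm (2).} If $eh<q^d-1$, then $\Phi(M)=0$ and \eqref{eq:conj} holds for all $\ell\neq\fp$.
\end{thm}

\begin{proof}
(1). Lemma \ref{lem:bound} with $n=c=0$ gives $W(\fd)=0$ for $\fd\neq\fp$.

(2). We have to show $W(\fp)=0$. Put $L^\tau=\tau_M(\tau^*L)$.
It is a projective $B$-module which generates $\Lambda$, so
$$
L\subset P\subset\fj^{-h}\tau_M(\tau^*M)\cap\Lambda=\fj^{-h}L^\tau .
$$
We have $B/\fp B=\prod_{i\in\Z/d\Z}\OO$, the $i$-th projection being
$a\otimes x\mapsto\bar a^{q^i}x$, where $\bar a\in k$ is the residue of $\kappa(a)$.
The image of $\fj$ is $\pi^e\OO$ in the factor $i=0$ and is $\OO$ in the others.
Accordingly $M(\fp)=\bigoplus_iM_i$, and $\tau$ sends $M_{i-1}$ to $M_i$.
The images of $L$, $P$ and $L^\tau$ in $M_i$ satisfy
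$$
L_i=P_i=L^\tau_i\quad(i\neq 0),\qquad L_0\subset P_0\subset\pi^{-eh}L_0^\tau .
$$
Let $y=(y_i)$ represent an element of $W(\fp)$, and let $o_i$ be the polar order of $y_i$
with respect to $L_i$. Then $\tau y_{i-1}$ has polar order $qo_{i-1}$ with respect to $L_i^\tau$.
The condition $y_i-\tau y_{i-1}\in P_i$ gives $o_i=qo_{i-1}$ for $i\neq 0$ and
$qo_{d-1}\leqslant o_0+eh$. Hence $(q^d-1)o_0\leqslant eh$, and all the $o_i$ vanish.
\end{proof}

The hypothesis of (2) resembles Raynaud's condition $e<p-1$ in \cite{R}.
It is automatic when $h=0$. This covers the two cases proved in \cite{Gaz1}, as well as
the dual motive of every abelian Anderson module over $\OO$.
The next result shows that the bound is sharp.

\begin{prop}\label{prop:Carlitz}
Let $A=\F_q[t]$, $F=K_\fp$ and $\theta=\kappa(t)$.
For $h\geqslant 1$ let $M$ be the $h$-th tensor power of the Carlitz motive, that is,
$M=F[t]$ with $\tau y=(t-\theta)^hy^{(1)}$.
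Let $p^u$ be the largest power of $p$ dividing $h$. Then
$$
\Phi(M)\simeq
\begin{cases}
A/\fp^{p^u}&\text{if } q^d-1\text{ divides }h,\\
0&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
Here $P=L=\OO[t]$, and $\Phi(M)$ is $\fp$-primary.
Since $\prod_{0\leqslant i<d}(t-\theta^{q^i})$ lies in $\fp B+\pi B$, the operator $\tau$ is
topologically nilpotent on $L(\fp^\nu)$. So $1-\tau$ is bijective there, and
$$
W(\fp^\nu)\simeq M(\fp^\nu)^{\tau=1}=(T_\fp M/\fp^\nu T_\fp M)^G .
$$
The group $G$ acts on $T_\fp M$ by $\chi^{-h}$, where $\chi:G\to A_\fp^\times$ is the
character of the Tate module of the Carlitz module. This character is surjective (\cite{H}).
Thus $\Phi(M)\simeq A/\fp^n$, where $n$ is the least valuation of $w^h-1$ for
$w\in A_\fp^\times$. This number is $p^u$ if $q^d-1$ divides $h$, and is $0$ otherwise.
\end{proof}

\begin{ex}
Take $\fp=(t)$, $F=\F_q((\theta))$ and $h=q-1$, and put
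$$
m=\frac{\theta^{q-1}-(t-\theta)^{q-1}}{t\,\theta^q}\in F[t].
$$
For $q=2$ this is $m=\theta^{-2}$.
The class $\iota(m)$ is regulated. It is killed by $t$, because $tm=(1-\tau)\theta^{-1}$.
So it lies in the good part for every $\ell\neq\fp$.
If it were integral, the injectivity of $1-\tau$ on $D$ would give $g\in F[t]$ with
$(t\theta)^{-1}-g\in B_{(\theta)}$.
Then $\theta g$ would be an element of $\OO[t]$ with reduction $1/t$, which is impossible.
Hence \eqref{eq:conj} fails for every $\ell\neq\fp$.
\end{ex}

\subsection{Bad reduction}\label{sec:bad}
Away from $\fp$, the component module is given by the same formula as the local
Tamagawa groups of motives over number fields (cf. \cite{BK, FP}).

\begin{thm}\label{thm:Tamagawa}
For $\fd\neq\fp$, the map $r_\fd$ induces an isomorphism
$$
\Phi(M)[\fd^\infty]\simeq H^1(I,T_\fd M)_{\tors}^{G/I}.
$$
\end{thm}

\begin{proof}
The map is well defined and injective by Theorem \ref{thm:comparison}.(1).
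To prove the surjectivity we may localize all $A$-modules at $\fd$.
Let $z$ be a uniformizer at $\fd$, and put $T=T_\fd M$ and
$\hat L^{\ur}=\varprojlim L(\fd^\nu)\otimes_\OO\OO^{\ur}$.
On $L(\fd)$ the operator $1-\tau$ is an \'etale endomorphism of a power of $\mathbb G_a$
over $\OO$. It is therefore surjective on $\bar k$-points, and on $\OO^{\ur}$-points by
Hensel's lemma. By successive approximation it is surjective on $\hat L^{\ur}$.

A torsion class $\eta\in H^1(I,T)$ is represented by $\sigma\mapsto z^{-\nu}(\sigma-1)y$,
where $y\in T$ is $I$-invariant modulo $z^\nu$.
Assume that $\eta$ is $G$-invariant. This means $\gamma y-y\in T^I+z^\nu T$ for all $\gamma\in G$.
Proposition \ref{prop:rational} for $m=0$ and Lemma \ref{lem:escape} give
$T^I\subset\hat L^{\ur}$. So the polar part of $y$ modulo $z^\nu$ is $G$-invariant,
and we can write
$$
y=y_0+w+z^\nu f,\qquad y_0\in M,\quad w\in\hat L^{\ur},\quad
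f\in\varprojlim_i M(\fd^i)\otimes_FF^{\sep}.
$$
As $\tau y=y$, the element $y_0$ defines a class in $W(\fd^\nu)$.
So $(1-\tau)y_0=l-z^\nu m$ with $l\in P$ and $m\in M^+$, and $\iota(m)$ defines an
element of $\Phi(M)[\fd^\nu]$. Applying $1-\tau$ to the above expression of $y$, we get
$$
z^\nu\bigl((1-\tau)f-m\bigr)=-l-(1-\tau)w\in\hat L^{\ur}.
$$
Hence $(1-\tau)f-m\in\hat L^{\ur}$, and it equals $(1-\tau)w'$ for some $w'\in\hat L^{\ur}$.
Then $f-w'$ solves \eqref{eq:AS} over $F^{\sep}$. Its cocycle on $I$ is
$(\sigma-1)f=z^{-\nu}(\sigma-1)y$, so $r_\fd(\iota(m))=\eta$.
\end{proof}

\begin{prop}\label{prop:bad}
Let $\fd\neq\fp$. Assume that $G$ acts trivially on $T_\fd M/\fd T_\fd M$ and that $M$
does not have good reduction. Then $\Phi(M)[\fd]\neq 0$.
Consequently, for every $\ell\neq\fd,\fp$, the equality \eqref{eq:conj} fails and
$\Ext^{1,\reg}_{\good}(\mathbf 1,M)_\ell\neq\Ext^{1,\reg}_{\good}(\mathbf 1,M)_\fd$.
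\end{prop}

\begin{proof}
The determinant of $\tau_M:(\tau^*L)[\fj^{-1}]\to L[\fj^{-1}]$ defines an invertible
ideal of $B[\fj^{-1}]$ which becomes trivial on inverting the prime element $\pi$.
So it is generated by $\pi^b$, and $b>0$ because the reduction is not good.
Hence the matrix $\Theta$ of $\tau$ in an $\OO$-basis of $L(\fd)$ has $|\det\Theta|<1$.
By the assumption on $G$ and Lang's theorem, there is an invertible matrix $Y$ over $F$
with $Y=\Theta Y^{(1)}$. Then $|\det Y|^{q-1}=|\det\Theta|^{-1}>1$.
So some column of $Y$ is not integral, and it gives a nonzero element of $W(\fd)$.
The remaining claims follow from Theorem \ref{thm:finite}.
\end{proof}

\begin{ex}
The conjecture also fails in negative weight.
Let $A=\F_q[t]$, $F=\F_q((\theta))$ and $\fd=(t-1)$, and let $M=F[t]^2$ with
$$
\tau y=\frac{1}{t-\theta}\begin{pmatrix}1&(t-1)/\theta\\0&1\end{pmatrix}y^{(1)} .
$$
This is an extension of the Carlitz twist $A(1)$ by itself.
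As $1-\theta$ is a $(q-1)$-st power in $F$, the group $G$ acts trivially on
$T_\fd M/\fd T_\fd M$.
The module $T_\fd A(1)$ is unramified, while the roots of $x-x^q=\theta^{-1}$ are ramified.
So $T_\fd M$ is ramified, $M$ does not have good reduction, and
Proposition \ref{prop:bad} applies.
\end{ex}

\subsection{The range of validity of the conjecture}\label{sec:range}
We write $M_{F'}$ for the base change of $M$ to a finite extension $F'$ of $F$.

\begin{thm}\label{thm:classification}
For an $A$-motive $M$ over $F$ the following conditions are equivalent.

{\rm (a).} There is a finite extension $F_0/F$ such that \eqref{eq:conj} holds for $M_{F'}$,
for all finite extensions $F'/F_0$ and all $\ell\neq\fp$.

{\rm (b).} The $A$-motive $M$ acquires good reduction over a finite extension of $F$,
and its dual is effective.
\end{thm}

\begin{proof}
Theorem \ref{thm:good}.(2) with $h=0$ shows that (b) implies (a).

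Assume (a), so that $\Phi(M_{F'})=0$ for all $F'\supset F_0$.
Choose $\fd\neq\fp$, and replace $F$ by a finite extension of $F_0$ over which
$T_\fd M/\fd T_\fd M$ is a trivial Galois module.
By Proposition \ref{prop:bad}, $M$ now has good reduction.
So its maximal model commutes with every further finite base change.

We use the coordinates \eqref{eq:coordinates}.
By Lang's theorem there is $Y\in\GL_N(F^{\sep}[[z]])$ with $Y=\Theta Y^{(1)}$.
Modulo $z^\nu$, each column of $Y$ is defined over a finite extension $F'$ and gives an
element of the module $W(\fp^\nu)$ of $M_{F'}$, which is zero.
Hence all the coefficients of $Y$ are integral, and $Y$ converges on the open unit disk
over the completion of $\bar F$.
Put $\delta=\det Y$. We have $\delta=\det\Theta\cdot\delta^{(1)}$, and $\det\Theta$ is
holomorphic away from $\zeta$.
If $\delta(\zeta)=0$, then $\delta(\zeta^{q^i})=0$ for all $i$ by induction, which
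contradicts $\delta(0)\neq 0$.
So $\Theta^{-1}=Y^{(1)}Y^{-1}$ is holomorphic at $\zeta$, and its entries lie in
$\OO[[z]][\pi^{-1}]$.

This says that the $\fp$-adic completion of $(L+L^\tau)/L^\tau$ is killed by a power of
$\pi$, where $L^\tau=\tau_M(\tau^*L)$.
But this module is killed by a power of $\fj$, so it is finite over $\OO$ and is already
$\fp$-adically complete. Inverting $\pi$, we obtain $M\subset\tau_M(\tau^*M)$, that is, $h=0$.
\end{proof}

\subsection{Global fields}\label{sec:global}
Let $E$ be a finite extension of $K$, let $\OO_E$ be the integral closure of $A$ in $E$,
and let $M$ be an $A$-motive over $E$.
For a finite place $w$ we denote by $M_w$ its base change to $E_w$.
Following \cite{Gaz1}, $\Ext^1_{\OO_E}(\mathbf 1,M)$ is the module of classes which are
integral at every $w$.
Let $\Ext^1_{\good}(\mathbf 1,M)$ be the module of classes with everywhere good reduction,
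that is, whose image in $H^1(I_w,T_\ell M\otimes_AK)$ is zero for every $w$.
Here $\ell$ is a maximal ideal not lying under $w$, and its choice is irrelevant by
Theorem \ref{thm:comparison}.(2).
The statements (1) and (2) of Theorem \ref{thm:Gazda} hold over $E$ as well.

\begin{thm}\label{thm:global}
{\rm (1).} We have
$\Ext^1_{\OO_E}(\mathbf 1,M)\otimes_AK=\Ext^1_{\good}(\mathbf 1,M)\otimes_AK$.

{\rm (2).} We have $\Phi(M_w)=0$ for almost all $w$, and there is an exact sequence
$$
0\to\Ext^{1,\reg}_{\OO_E}(\mathbf 1,M)\to\Ext^{1,\reg}_{\good}(\mathbf 1,M)
\to\bigoplus_w\Phi(M_w).
$$
In particular the first module has finite index in the second.
\end{thm}

\begin{proof}
The $A$-motive $M$ extends to an $A$-motive over $\OO_E[b^{-1}]$ for some $b\neq 0$.
At the places $w\nmid b$ this gives good reduction and the maximal model.

(1). A given $m\in M[\fj^{-1}]$ is therefore integral at almost all $w$.
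If $\iota(m)$ has everywhere good reduction, Theorem \ref{thm:comparison}.(2) provides,
at each remaining place, a nonzero $a_w\in A$ such that $a_w\iota(m)$ is integral at $w$.
The product of these $a_w$ sends $\iota(m)$ into $\Ext^1_{\OO_E}(\mathbf 1,M)$.

(2). The number $h(M_w)$ does not depend on $w$, and the ramification indices are at most
$[E:K]$. Since $A$ has only finitely many maximal ideals of each degree,
Theorem \ref{thm:good}.(2) applies to almost all $w$.
The exact sequence follows from Theorem \ref{thm:comparison}.(2), and the finiteness
from Theorem \ref{thm:finite}.
\end{proof}

\end{document}
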